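\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,numbers]{natbib}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\talga}{\mathrm{TAL}_{\alpha}}
\newcommand{\bt}{\bar{\tau}}

\title{A Short Proof of the Prophet Inequality with Conservative Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Br\"ustle, Cohen and Leonardi studied prophet inequalities in which the algorithm receives a
prediction lying between $\alpha M$ and $M$, where $M$ is the realized maximum. Their main
theorem places the competitive ratio of a threshold rule that does not know $\alpha$ between
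$1/2+\alpha^3/4$ and $1/2+\alpha/4$. We give a short, self-contained proof, with the stronger
lower bound $1/2+\alpha/(8-4\alpha)$. It consists of one conditioning argument and a few
elementary inequalities, and it never modifies the instance.

The same conditioning argument gives a short proof of their ratio $1/(2-\alpha)$ for known
$\alpha$. With one more page, it shows that the ratio of the oblivious rule is exactly
$1/2+\alpha/4$.
\end{abstract}

\section{Introduction}

A prophet inequality measures the cost of having to decide online. Independent non-negative
values $X_1,\dots,X_n$ with known distributions are revealed in order, and a decision-maker may
keep one of them, but only at the moment it appears. The benchmark is
\[
\opt=\E[M],\qquad M=\max_{i\in[n]}X_i .
\]
Half of this benchmark is attainable, and no larger fraction can be guaranteed
\citep{KS78}. A single threshold suffices, for example a median of $M$ \citep{SC84} or
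$\opt/2$ \citep{KW12}.

\citet{BCL26} asked how much a \emph{conservative prediction} of $M$ helps. Before the first
arrival, the algorithm is given a number $\tilde v$ with
\[
\alpha M\le \tilde v\le M ,
\]
where $\alpha\in[0,1]$ is the quality of the prediction. Their algorithms choose a base
threshold $\tau$ and keep the first value that reaches $\max\{\tau,\tilde v\}$. They showed that
a single choice of $\tau$ is $1/2$-competitive for every such prediction (robustness) and
improves to $3/4$ as $\alpha$ grows to $1$ (consistency). They also determined the best ratio
when $\alpha$ is known. Our objective is to prove both results directly from the distribution
of $M$.

\subsection{Our Results and Techniques}

\paragraph{Conditioning on the Maximum}
Once $M$ is fixed, so is the worst prediction $\alpha M$, and with it the threshold. The
algorithm then falls short of a level $t\le M$ only if some value lies between the threshold and
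$t$. By independence, the chance that no value does is at least a ratio of two values of the
distribution function of $M$ (Lemma~\ref{lem:loss}). This is our only use of independence. What
remains are inequalities about one random variable.

\paragraph{Algorithms with Known Prediction Quality}
We first reprove \citep[Theorem~3.1]{BCL26}.

\medskip
\noindent\textbf{Theorem (Known $\alpha$)} A suitable base threshold is
$1/(2-\alpha)$-competitive, and this ratio is optimal among online algorithms.
\medskip

The original proof reduces to sorted Bernoulli instances, removes variables inductively, and
invokes an inequality of \citet{SC88} for bounded variables. We instead place the base threshold
at the last point where Lemma~\ref{lem:loss} fails to certify the desired ratio. Maxima above
$\tau/\alpha$ are then handled by definition, and the others by the inequality between the
arithmetic and harmonic means.

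\paragraph{Algorithm Oblivious to Prediction Quality}
Next we reprove and strengthen the main theorem \citep[Theorem~4.2]{BCL26}. It concerns the base
threshold $\bt$ above which the prophet collects three quarters of $\opt$.

\medskip
\noindent\textbf{Theorem (Unknown $\alpha$)} The competitive ratio $f(\alpha)$ of the base
threshold $\bt$ satisfies
\[
\frac12+\frac{\alpha^3}{4}\;\le\;\frac12+\frac{\alpha}{4(2-\alpha)}\;\le\;f(\alpha)\;\le\;
\frac12+\frac{\alpha}{4}.
\]
No oblivious algorithm with ratio $1/2$ at $\alpha=0$ has ratio above $3/4$ at $\alpha=1$.
\medskip

The original proof treats $\alpha=0$ separately and otherwise splits the range of $M$ at
$\bt/\alpha^3$. Below that point, a chain of transformations leads to three Bernoulli variables
and a constrained optimization problem. Above it, the proof combines a tail bound, a lemma on
order statistics and a polynomial inequality. We need none of these steps. Our proof of the
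lower bound is Lemma~\ref{lem:loss} followed by the half-page calculation in
Section~\ref{sec:main}, which ends by maximizing a quadratic.

\paragraph{The Exact Ratio}
Appendix~\ref{app:exact} closes the remaining gap by proving $f(\alpha)=1/2+\alpha/4$. The
theorems above do not depend on it.

\subsection{Related Work}

The model, the algorithms and the threshold $\bt$ are due to \citet{BCL26}. So are
Claim~\ref{cl:worst} and the hard instances in Lemmas~\ref{lem:known-hard},
\ref{lem:upper} and~\ref{lem:oblivious-hard}, the second of which we adapt to continuous
distributions. We include their proofs for completeness. That paper also studies predictions
that may exceed $M$, which we do not revisit.

The closest work in technique is that of \citet{CFJ26}, on threshold rules without predictions.
Writing $F$ for the distribution function of $M$, they show that threshold $\tau$ earns at least
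$t\ge\tau$ with probability at least $(1-F(t))F(\tau)/F(t)$ (proof of their Claim~2).
Lemma~\ref{lem:loss} is a version of this estimate conditioned on $M$, which is what allows the
threshold to depend on $M$. They also compare $\int F$ with $\int 1/F$ (their Corollary~5) to
recover the bounded prophet inequality of \citet{Hill83} and \citet{SC88}. The same comparison
appears in Section~\ref{sec:known} and Appendix~\ref{app:exact}. A coarser conditional estimate,
for the second largest value, is \citep[Lemma~4.11]{BCL26}.

Other stopping problems have been studied within the framework of algorithms with predictions
\citep{MV22}. These include the secretary problem with a predicted maximum \citep{AGKK20} and
optimal stopping with a predicted prior \citep{BHLL25}.

\section{Model and Definitions}

\paragraph{The Classic Prophet Inequality}
An instance $X=(X_1,\dots,X_n)$ consists of independent non-negative random variables with
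finite means and $\opt>0$. We write $\E[Z;A]$ for $\E[Z\mathbf 1_A]$ and $z^+$ for
$\max\{z,0\}$. The function
\[
F(t)=\Pr[M<t]=\prod_{j=1}^n\Pr[X_j<t]
\]
is non-decreasing and left-continuous.

\paragraph{Prediction-Augmented Threshold Algorithms}
Given a base threshold $\tau\ge0$ and a prediction $\tilde v\in[\alpha M,M]$, the algorithm earns
the first $X_i\ge\max\{\tau,\tilde v\}$, or $0$ if there is none. Its competitive ratio is the
infimum of its expected reward divided by $\opt$, over all instances and admissible predictions.

\begin{claim}\label{cl:worst}
On every realization, the reward is non-decreasing in $\tilde v\in[0,M]$.
\end{claim}

\begin{proof}
If $M<\tau$, the reward is always $0$. Otherwise, raising the threshold to a level $t\le M$
either leaves the choice unchanged or replaces a value below $t$ by a value at least $t$.
\end{proof}

\paragraph{Notation}
By Claim~\ref{cl:worst}, we may assume $\tilde v=\alpha M$. Let
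\[
\zeta=\max\{\tau,\alpha M\}
\]
be the effective threshold, let $Y$ be the reward, and put $\talga(X,\tau)=\E[Y]$. If
$M\ge\tau$, then $\zeta\le Y\le M$. When $\alpha>0$ we write $\beta=1/\alpha$.

\begin{lemma}\label{lem:loss}
Almost surely on the event $\{M\ge\tau\}$, and with the convention $0/0=0$,
\[
\E[M-Y\mid M]\;\le\;\int_\zeta^M\left(1-\frac{F(\zeta)}{F(t)}\right)dt .
\]
\end{lemma}

\begin{proof}
We have $M-Y=\int_\zeta^M\mathbf 1[Y<t]\,dt$. By Fubini's theorem, it suffices to fix $t$ with
$F(t)>0$ and show that $\Pr[Y\ge t\mid M]\ge F(\zeta)/F(t)$ on the event $\{\zeta<t\le M\}$.

Reveal the set $S=\{i:X_i\ge t\}$ and the values $X_i$ for $i\in S$. When $S$ is non-empty, this
determines $M$ and $\zeta$. The other variables remain independent, each conditioned to be below
$t$. If $\zeta<t$, they are therefore all below $\zeta$ with probability
\[
\prod_{j\notin S}\frac{\Pr[X_j<\zeta]}{\Pr[X_j<t]}
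\;\ge\;\prod_{j=1}^n\frac{\Pr[X_j<\zeta]}{\Pr[X_j<t]}\;=\;\frac{F(\zeta)}{F(t)} .
\]
In that case the algorithm chooses an index in $S$, so $Y\ge t$.
\end{proof}

\section{Algorithm for Known \texorpdfstring{$\alpha$}{alpha}}\label{sec:known}

Here the base threshold may depend on $\alpha$. The case $\alpha=0$ is the classic prophet
inequality, and for $\alpha=1$ the choice $\tau=0$ earns $M$. The remaining cases are covered by
the following theorem.

\begin{theorem}\label{thm:known}
For every $\alpha\in(0,1)$ and every instance $X$, some base threshold $\tau$ satisfies
\[
\talga(X,\tau)\;\ge\;\frac{1}{2-\alpha}\,\opt .
\]
\end{theorem}

\begin{lemma}\label{lem:known-hard}
For every $\alpha\in[0,1]$, every online algorithm has competitive ratio at most $1/(2-\alpha)$.
\end{lemma}

We prove Lemma~\ref{lem:known-hard} in Appendix~\ref{app:deferred}.

\subsection*{Threshold Construction}

For $y>0$, let $N(y)=\Pr[M\le\beta y]$, and let $H(y)$ be the harmonic mean of $F$ on
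$[y,\beta y]$:
\[
\frac{1}{H(y)}=\frac{1}{(\beta-1)y}\int_y^{\beta y}\frac{dt}{F(t)},
\]
with $H(y)=0$ if the integral diverges. Note that $F(y)\le H(y)\le N(y)$. Put
$\theta=(1-\alpha)/(2-\alpha)$, so that
\[
1-\theta=\frac{1}{2-\alpha}\qquad\text{and}\qquad(1-\alpha)(1-\theta)=\theta .
\]
Call $y>0$ \emph{safe} if $F(y)>\theta H(y)$. The next two claims treat $M>\beta\tau$ and
$M\le\beta\tau$, respectively.

\begin{claim}\label{cl:high}
If every $y>\tau$ is safe, then $\E[Y-(1-\theta)M;\,M>\beta\tau]\ge0$.
\end{claim}

\begin{proof}
When $M>\beta\tau$, the point $\zeta=\alpha M$ is safe, and Lemma~\ref{lem:loss} gives
\[
\E[M-Y\mid M]\le(1-\alpha)M\left(1-\frac{F(\alpha M)}{H(\alpha M)}\right)
\le(1-\alpha)(1-\theta)M=\theta M. \qedhere
\]
\end{proof}

\begin{claim}\label{cl:low}
If $\tau>0$ and $H(\tau)>0$, then
\[
\E[Y-(1-\theta)M;\,M\le\beta\tau]\;\ge\;
\beta\tau\left(\frac{F(\tau)}{H(\tau)}-\theta\right)\bigl((1-\alpha)N(\tau)-H(\tau)\bigr).
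\]
\end{claim}

\begin{proof}
Write $q,N,H$ for $F(\tau),N(\tau),H(\tau)$. When $\tau\le M\le\beta\tau$, we have $\zeta=\tau$,
and Lemma~\ref{lem:loss} reads $\E[Y\mid M]\ge\tau+\int_\tau^M q/F(t)\,dt$. Hence
\[
\E[Y;M\le\beta\tau]\ge\tau(N-q)+\int_\tau^{\beta\tau}\frac{q\,(N-F(t))}{F(t)}\,dt
=\beta\tau\left(\alpha N+(1-\alpha)\frac{qN}{H}-q\right).
\]
The arithmetic mean of $F$ on $[\tau,\beta\tau]$ is at least $H$, so
\[
\E[M;M\le\beta\tau]=\int_0^{\beta\tau}(N-F(t))\,dt\le\beta\tau\bigl(N-(1-\alpha)H\bigr).
\]
Subtract $1-\theta$ times the second inequality from the first, and use
$(1-\alpha)(1-\theta)=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
If every $y>0$ is safe, apply Claim~\ref{cl:high} with $\tau=0$. Otherwise let $y_0$ be the
supremum of the unsafe points, which is finite because $F(y)\to1$. Claim~\ref{cl:high} applies to
every $\tau\ge y_0$, so it remains to find such a $\tau$ for which the product in
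Claim~\ref{cl:low} is non-negative.

Since $F>0$ on $(y_0,\infty)$, we have $N(y_0)>0$, and $H$ is right-continuous at $y_0$ by
monotone convergence. The point $y_0$ is unsafe. Indeed, if it were safe, then $F(y_0)>0$, both
$F$ and $H$ would be left-continuous at $y_0$, and all points just below $y_0$ would be safe too.

If $H(y_0)\ge(1-\alpha)N(y_0)$, take $\tau=y_0$, and both factors are non-positive. Otherwise
take $\tau$ slightly above $y_0$, so that $H(\tau)<(1-\alpha)N(y_0)\le(1-\alpha)N(\tau)$. This
$\tau$ is safe, so both factors are positive.
\end{proof}

\section{\texorpdfstring{$\alpha$}{alpha}-Oblivious Algorithms}\label{sec:oblivious}

This section is independent of Section~\ref{sec:known}. As in \citep{BCL26}, we state the result
for continuous distributions. Continuity serves only to guarantee that the threshold below
exists, and Appendix~\ref{app:deferred} covers point masses by random tie-breaking.

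\subsection{Approximation Mechanism}

\begin{definition}
Let $\bt>0$ be any threshold with $\E[M;M\ge\bt]=\frac34\,\opt$, and let
$f(\alpha)=\inf_X\talga(X,\bt)/\opt$.
\end{definition}

Neither $\bt$ nor the rule $\max\{\bt,\tilde v\}$ refers to $\alpha$.

\begin{theorem}\label{thm:main}
For every $\alpha\in[0,1]$,
\[
\frac12+\frac{\alpha^3}{4}\;\le\;\frac12+\frac{\alpha}{4(2-\alpha)}\;\le\;f(\alpha)\;\le\;
\frac12+\frac{\alpha}{4}.
\]
\end{theorem}

\subsection{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality holds because $\alpha^2(2-\alpha)\le1$, and the last is
Lemma~\ref{lem:upper} below. For the middle one, rescale so that $\bt=1$ and put
\[
m=\opt/4,\qquad q=F(1),\qquad s=1-q+m .
\]
The definition of $\bt$ gives
\begin{equation}\label{eq:budget}
m=\E[M;M<1]\le q\qquad\text{and}\qquad\E[M-1;M>1]=3m-(1-q)=4m-s .
\end{equation}
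It also gives $\E[Y]=3m-L$, where $L=\E[M-Y;M>1]$ is the loss that we must bound. Let
$D=1-F(M)$. This variable is uniform on $[0,1]$ when $M$ is continuous, and it always satisfies
$\Pr[D\le d]\le d$ for $d\ge0$.

Suppose $M>1$, and let $u=F(M)-q\ge0$. The integrand in Lemma~\ref{lem:loss} is at most
\[
1-\frac{q}{F(M)}=\frac{u}{u+q}\le\frac{u}{u+m}\le\frac{u+m}{4m}=\frac{s-D}{4m},
\]
by $m\le q$ and $4um\le(u+m)^2$. Therefore
\begin{equation}\label{eq:linear}
4mL\le\E\bigl[(M-\zeta)(s-D);\,M>1\bigr].
\end{equation}

Next we separate $M$ from $D$. Whenever $M>1$,
\begin{equation}\label{eq:pointwise}
(M-\zeta)(s-D)\le(1-\alpha)\bigl[s(M-1)+(s-D/\alpha)^+\bigr].
\end{equation}
For $\alpha=0$ we read the last term as zero, and \eqref{eq:pointwise} is immediate. For
$\alpha>0$ there are two cases.
\begin{itemize}
\item If $\alpha M\le1$, the left side equals
$(1-\alpha)s(M-1)+\alpha(M-1)(s-D/\alpha)$, and $0\le\alpha(M-1)\le1-\alpha$.
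\item If $\alpha M>1$, the left side equals $(1-\alpha)[s(M-1)+s-MD]$, and $MD\ge D/\alpha$.
\end{itemize}

Finally, $\E[(s-D/\alpha)^+]\le\int_0^s\Pr[D\le\alpha v]\,dv\le\alpha s^2/2$. Combining this
with \eqref{eq:budget}--\eqref{eq:pointwise} and maximizing a quadratic in $s$, we obtain
\[
4mL\le(1-\alpha)\left[4ms-\Bigl(1-\frac\alpha2\Bigr)s^2\right]
\le(1-\alpha)\,\frac{4m^2}{1-\alpha/2}.
\]
Thus
\[
\E[Y]=3m-L\ge\left(3-\frac{2(1-\alpha)}{2-\alpha}\right)m
=\left(\frac12+\frac{\alpha}{4(2-\alpha)}\right)\opt. \qedhere
\]
\end{proof}

\subsection{Hard Instances}

\begin{lemma}\label{lem:upper}
For every $\alpha\in[0,1]$, we have $f(\alpha)\le1/2+\alpha/4$.
\end{lemma}

\begin{proof}
Let $\alpha\in(0,1)$ and let $\varepsilon>0$ be small. Take $X_1$ uniform on
$[1,1+\varepsilon]$. Take $X_2$ uniform on $[\beta-\varepsilon,\beta]$ with probability
$\alpha/(1+\alpha)$, and uniform on $[0,\varepsilon]$ otherwise. As $\varepsilon\to0$, the events
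$M=X_1$ and $M=X_2$ each contribute $1/(1+\alpha)$ to $\opt$. Hence $\bt\in(1,1+\varepsilon)$ and
$\Pr[X_1<\bt]\to1/2$. Since $\alpha M\le1$, the effective threshold is always $\bt$, and
\[
\frac{\E[Y]}{\opt}\longrightarrow
\frac{\frac12+\frac12\cdot\frac{1}{1+\alpha}}{\frac{2}{1+\alpha}}=\frac12+\frac\alpha4 .
\]
The case $\alpha=0$ follows because $f$ is non-decreasing, by Claim~\ref{cl:worst}. For
$\alpha=1$, every instance has $\E[Y]=\E[M;M\ge\bt]=\frac34\,\opt$.
\end{proof}

The two endpoint values cannot be improved by any other oblivious algorithm, even a randomized
one.

\begin{lemma}\label{lem:oblivious-hard}
An algorithm that does not know $\alpha$ and is $1/2$-competitive at $\alpha=0$ has competitive
ratio at most $3/4$ at $\alpha=1$.
\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$. Take $X_1=1$, and let $X_2$ equal $(1+\delta)/\delta^2$ with probability
$\delta^2$ and $0$ otherwise, so that $\opt=2+\delta-\delta^2$. Let $\pi$ be the probability that
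the algorithm keeps $X_1$ when $\tilde v=1$. Under the constant prediction $\tilde v=1$, it earns
at most $1+(1-\pi)\delta$, so the guarantee at $\alpha=0$ forces $\pi\le(1+\delta)/2$. Under the
prediction $\tilde v=M$, it earns at most $1+\delta+\pi\le\frac34(1+\delta)\opt$. Let
$\delta\to0$.
\end{proof}

\appendix

\section{The Exact Ratio of the Oblivious Algorithm}\label{app:exact}

Section~\ref{sec:main} bounds the integrand of Lemma~\ref{lem:loss} crudely. Keeping it intact
gives the exact ratio. The idea is to charge the whole loss to one extremal interval
$[y,\beta y]$. It was suggested by the familiar maximum-degree argument for quadratic forms of
the type studied by \citet{MS65}.

\begin{theorem}\label{thm:exact}
For every $\alpha\in[0,1]$, we have $f(\alpha)=1/2+\alpha/4$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume $\alpha\in(0,1)$ and need only the lower bound. With
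$m=\opt/4$ and $L=3m-\E[Y]$ as before, we must show $L\le(1-\alpha)m$. Let $\mu$ be the law of
$M$, and let $K(y)=\E[M;M<y]$. Then $K(y)\le yF(y)$ and $K(\bt)=m$, so $F(\bt)>0$. Substituting
$F(t)-F(\zeta)=\mu([\zeta,t))$ in Lemma~\ref{lem:loss} gives
\begin{equation}\label{eq:triple}
L\le\iiint_{\bt\le z<t\le x\le\beta z}\frac{d\mu(z)\,dt\,d\mu(x)}{F(t)} .
\end{equation}
With $H$ and $N$ as in Section~\ref{sec:known}, define for $y\ge\bt$
\[
a(y)=\frac{H(y)}{F(y)}-1,\qquad b(y)=\beta\left(\frac{N(y)}{H(y)}-1\right).
\]
Both functions are non-negative and tend to $0$ at infinity. They are upper semicontinuous,
because $H$ is continuous, $F$ is lower semicontinuous and $N$ is upper semicontinuous. Hence
$\max\{a,b\}$ attains its maximum $c$ at some $y\ge\bt$, which we now fix. Put
$\lambda=(1-\alpha)c/(1+c)$. Since $x\le\beta z$, the following three regions partition the
domain of \eqref{eq:triple}.

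\paragraph{Region 1: $z<y$.}
For fixed $z$, integrating over $x$ and $t$ gives
\[
\int_z^{\beta z}\frac{N(z)-F(t)}{F(t)}\,dt=(1-\alpha)z\,b(z)\le(1-\alpha)cz .
\]
This region contributes at most $(1-\alpha)c\,(K(y)-m)$.

\paragraph{Region 2: $x>\beta y$.}
For fixed $x$, integrating over $z$ and $t$ gives
\[
\int_{\alpha x}^x\frac{F(t)-F(\alpha x)}{F(t)}\,dt
=(1-\alpha)x\,\frac{a(\alpha x)}{1+a(\alpha x)}\le\lambda x .
\]
This region contributes at most $\lambda\E[M;M>\beta y]$.

\paragraph{Region 3: $y\le z<t\le x\le\beta y$.}
Write $q,N,H,a,b$ for the values of $F,N,H,a,b$ at $y$, and let $\bar F$ be the arithmetic mean
of $F$ on $[y,\beta y]$. The contribution of this region and the prophet's value on this
interval are, respectively,
\begin{align*}
I&=\int_y^{\beta y}\frac{(F(t)-q)(N-F(t))}{F(t)}\,dt
  =(\beta-1)y\left(N+q-\bar F-\frac{qN}{H}\right),\\
\Delta&=\E[M;\,y\le M\le\beta y]=\beta yN-yq-(\beta-1)y\bar F .
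\end{align*}
As $\lambda\le1$ and $\bar F\ge H$, replacing $\bar F$ by $H$ can only increase
$I-\lambda\Delta$. This replacement turns $I$ into $(1-\alpha)yq\,ab$ and $\Delta$ into
$yq\,(a+b+ab)$. Since $c$ equals $a$ or $b$,
\[
I-\lambda\Delta\le(1-\alpha)yq\,\frac{(c-a)(c-b)-c^2}{1+c}=-\lambda c\,yq\le-\lambda c\,K(y).
\]

Now add the three contributions. We have $\Delta+\E[M;M>\beta y]=4m-K(y)$, and the terms in
$K(y)$ cancel because $\lambda(1+c)=(1-\alpha)c$. Thus
\[
L\le(1-\alpha)c\,(K(y)-m)+\lambda(4m-K(y))-\lambda c\,K(y)
=(1-\alpha)m\left(\frac{4c}{1+c}-c\right)\le(1-\alpha)m,
\]
where the last step is $4c\le(1+c)^2$.
\end{proof}

\section{Deferred Proofs}\label{app:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:known-hard}]
Let $\alpha>0$. Take $X_1=1$, and let $X_2$ equal $\beta$ with probability $\alpha$ and $0$
otherwise. Then $\opt=2-\alpha$, and the constant prediction $\tilde v=1$ is admissible. It
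carries no information and $\E[X_2]=1$, so no algorithm earns more than $1$. These predictions
are also admissible at quality $0$, so letting $\alpha\to0$ settles that case.
\end{proof}

\paragraph{Point Masses}
Sections~2 and~\ref{sec:known} already allow arbitrary distributions. In
Section~\ref{sec:oblivious}, an atom of $M$ may prevent an exact solution for $\bt$, and the
standard remedy is to break ties at random. Choose $\bt>0$ with
\[
\E[M;M>\bt]\le\tfrac34\,\opt\le\E[M;M\ge\bt].
\]
Declare an index $i$ \emph{eligible} if $X_i>\bt$, or if $X_i=\bt$ and an independent coin of
bias $\rho$ lands heads. Let $A$ be the event that some index is eligible. As $\rho$ goes from
$0$ to $1$, the quantity $\E[M;A]$ moves continuously between the two expectations above, so we
can choose $\rho$ with $\E[M;A]=\frac34\,\opt$. The algorithm keeps the first eligible value that
is at least $\tilde v$. It still does not use $\alpha$, and Claim~\ref{cl:worst} still holds.

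In the proofs, read ``$X_j<\bt$'' as ``$j$ is not eligible''. Accordingly, $\{M\ge\bt\}$ becomes
$A$, the value $F(\bt)$ becomes $\Pr[A^c]$, and $\mu$ becomes the law of $M$ restricted to $A$.
On $A\cap\{M=\bt\}$ we have $Y=M$. On $\{M>\bt\}$ the proof of Lemma~\ref{lem:loss} is unchanged,
since the pairs consisting of a value and its coin are independent. The relations
\eqref{eq:budget}, $K(y)\le yF(y)$ and $\mu([y,t))=F(t)-F(y)$ for $\bt\le y<t$ remain true, as
does the lower semicontinuity of $F$ on $[\bt,\infty)$. The proofs of Theorems~\ref{thm:main}
and~\ref{thm:exact} therefore apply as written to all instances.

\end{document}
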